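\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Universality of three spaces]{On the universality of the differential process generated by three Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every separable analytic family of Banach spaces, restricted to a smaller disc, is generated up to a Hilbert summand by three spaces distributed on arcs of the circle. The same holds for its derivations and all its Rochberg spaces. We deduce that every twisted sum of separable Banach spaces is, up to trivial summands, the derived sequence of three spaces. This is a counterpart, with no lattice structure, of Kalton's existence theorem for centralizers. In particular, if $Z$ is any separable twisted Hilbert space then $Z\oplus\ell_2$ is the derived space of three spaces at a point where they generate $\ell_2$.
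\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Complex interpolation is the main source of twisted sums of Banach spaces. A family $(X_w)_{w\in\T}$ on the unit circle generates an analytic family $(X_z)_{z\in\D}$ on the disc \cite{ccrsw}. Differentiating the extremal functions gives the derivation $\Omega_z$ of Rochberg and Weiss \cite{rw}, and with it an exact sequence
\begin{equation}\label{derived}
\begin{CD}
0@>>> X_z@>>> dX_z @>>> X_z@>>>0.
\end{CD}
\end{equation}
The Kalton--Peck space \cite{kp} arises in this way from the scale of $\ell_p$ spaces. Higher derivatives give the spaces $d^nX_z$ of Rochberg \cite{roch}, which are iterated twisted sums \cite{cck}. This paper is about the inverse problem: \emph{which twisted sums come from complex interpolation, and how many spaces are needed to produce them?}\medskip

For K\"othe function spaces the answer is due to Kalton \cite[Theorems 7.6 and 7.9]{kalt}. Up to a scalar multiple and a bounded map, a real centralizer on a separable superreflexive K\"othe space is the derivation of two K\"othe spaces, and an arbitrary centralizer is the derivation of three K\"othe spaces distributed on arcs. Castillo, Corr\^ea, Ferenczi and Gonz\'alez \cite{ccfg} showed that such triples are rigid: if the derivation is trivial at one point then it is trivial at all points. They also showed that this fails for larger families.

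Centralizers, however, do not account for all twisted sums. Castillo and Corr\^ea \cite{cc} have found quasilinear maps on $\ell_2$ that are not isomorphic to any centralizer. Kalton's proof works with the indicator function of a lattice, and we know of no earlier existence theorem for general twisted sums. As for replacing a general family by one distributed on arcs, the closest results seem to be those of Pisier \cite[Section 7]{pisier} and Qiu \cite{qiu}. They concern $\theta$-Hilbertian spaces and rearrangements of finitely many spaces, and they do not deal with derivations.\medskip

Our main result, Theorem \ref{universal} with Corollary \ref{smaller}, is that three spaces are as general as any family. \emph{Given a separable admissible family $(X_w)$, three arcs and $r<1$, there are three Banach spaces on those arcs whose analytic family $(E_z)$ satisfies
$$
E_z\simeq X_{rz}\oplus\ell_2\quad\text{and}\quad d^nE_z\simeq d^nX_{rz}\oplus\ell_2\qquad(z\in\D,\ n\geq1).
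$$
The derivation of $E_z$ is that of $X_{rz}$ plus a trivial one.} The triple has a dense intersection space and is admissible, so it is free of the known pathologies of finite families \cite{cj}.

From this we obtain a stable solution of the inverse problem (Theorem \ref{twisted}). \emph{For every exact sequence $0\to Y\to Z\to W\to0$ of separable Banach spaces there are three spaces on arcs such that $E_0\simeq Y\oplus W\oplus\ell_2$ and the sequence \eqref{derived} for $E_0$ is the direct sum of the given sequence and a trivial one.} Hence a separable space containing $\ell_2$ complemented is a twisted Hilbert space if and only if it is the derived space of three spaces at a Hilbertian point. Iterated twisted sums appear in the same way inside the higher Rochberg spaces (Theorem \ref{iterated}). It also follows that the stability theorem of \cite{ccfg} for splitting depends on the lattice structure, and not only on the number of spaces.\medskip

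The construction starts from a simple idea: take the analytic functions of the given family as vectors, and norm them on each arc separately. The harmonic measures of three arcs determine a point of the disc, and this forces interpolation at $z$ to retain only the value of the function at $z$ (Proposition \ref{rigid}). But these three normed spaces do not lie in a common containing space, so they are not an interpolation family. Most of the work goes into repairing this at the cost of a Hilbert summand only. The family used in Section \ref{sect:twisted} is the Rees construction of commutative algebra, which deforms a filtered space into its graded space. It is an analytic form of the rescaling that places a twisted sum at Kadets distance zero from the direct sum (see \cite{ko}).

The trivial summands belong to the statements. We do not claim that every twisted Hilbert space is itself a derived space, and we prove no existence theorem for pairs.

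\section{Preliminary results}

Scalars are complex, $\mu$ is normalized Lebesgue measure on $\T$, and $H^2$ is the Hardy space. Tensor products are algebraic. Constants $C$ may change from line to line and may depend on the point $z$ under consideration.

\subsection{Interpolation families and Rochberg spaces}
We use the method of \cite{ccrsw} with a chosen intersection space, as in \cite{correa,ccfg}, in the following separable and bounded form.

\begin{defin}
A \emph{family} consists of Banach spaces $(X_w)_{w\in\T}$, all embedded in a Banach space $\Sigma$, and a subspace $\Delta\neq 0$ of countable dimension that is dense in each $X_w$. We require that for $x\in\Delta$ the function $w\mapsto\|x\|_w$ be measurable and bounded, and that $\|x\|_\Sigma\leq\|x\|_w$.
\end{defin}

A \emph{section} is an element $g$ of $\G=H^2\otimes\Delta$, with norm $\|g\|=(\int_\T\|g(w)\|_w^2\,d\mu)^{1/2}$. For $z\in\D$ let $d^nX_z$ be the completion of $\G/(w-z)^{n+1}\G$ for the quotient norm. We write $dX_z=d^1X_z$ and $X_z=d^0X_z$. Thus $X_z$ is the completion of $\Delta$ for
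$$
\|x\|_z=\inf\{\|g\|:g\in\G,\ g(z)=x\}.
$$
Multiplication by $w-z$ and truncation induce the \emph{derived sequence} \eqref{derived}. Its quasilinear map is the derivation $\Omega_zx=g_x'(z)$, where $g_x$ is a homogeneous choice of section with $g_x(z)=x$ and $\|g_x\|\leq C\|x\|_z$. The derivation is \emph{trivial} when \eqref{derived} splits.

The family is \emph{admissible} if the natural map $X_z\to\Sigma$ is injective for every $z\in\D$. This is the condition under which the two definitions of the interpolated space in \cite{ccrsw} agree and the analytic functions form a Kalton space; see \cite[Section 2]{ccc}.

The next lemma is the usual way of passing from order zero to higher orders (compare \cite[Section 3]{ccc}).

\begin{lemma}\label{jets}
Let $\lambda$ and $\lambda'$ be isomorphic embeddings with closed range of the normed spaces $\G$ and $\G'$ into themselves. Let $T:\G\to\G'$ be bounded with $T\lambda=\lambda'T$. If $T$ induces an isomorphic embedding of $\G/\lambda^{n+1}\G$ into $\G'/\lambda'^{\,n+1}\G'$ for $n=0$, then it does so for all $n$.
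\end{lemma}
\begin{proof}
Suppose that $Tg-g'\in\lambda'^{\,n+1}\G'$. By the case $n=0$ we can write $g=g_0+\lambda g_1$ with $\|g_0\|\leq C\|g'\|$. Then $g'-Tg_0=\lambda'g_1'$, where $\|g_1'\|\leq C\|g'\|$ and $Tg_1-g_1'\in\lambda'^{\,n}\G'$. By induction the class of $g_1$ modulo $\lambda^n\G$ has norm at most $C\|g'\|$. The same bound follows for the class of $g$ modulo $\lambda^{n+1}\G$.
\end{proof}

It is customary to norm sections by $\operatorname{ess\,sup}\|g(w)\|_w$. This gives the same spaces up to equivalent norms. Indeed, let $\|g\|\leq1$ and let $h$ be the outer function with modulus $(1+\|g(w)\|_w)^{-1}$. Then $|h(z)|\geq1/C$, so $hg/h(z)$ is bounded by $C$ on $\T$ and agrees with $g$ at $z$. Lemma \ref{jets} takes care of the higher orders.

\begin{defin}
A family is \emph{tame} if for every $z\in\D$ there is $C$ such that each $x\in\Delta$ equals $f(z)$ for some $\Delta$-valued polynomial $f$ with
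$$
\sup_{w\in\T}\big(\|f(w)\|_w+\|f'(w)\|_\Sigma\big)\leq C\|x\|_z.
$$
\end{defin}

Every admissible family becomes tame on a smaller disc. This is essentially reiteration, and we include a proof.

\begin{lemma}\label{restrict}
Let $(X_w)$ be admissible and $0<r<1$. After rescaling the norm of $\Sigma$, the spaces $X'_w=X_{rw}$ form a tame admissible family. The map $G\mapsto G(r\,\cdot)$ induces isomorphisms $d^nX_{rz}\to d^nX'_z$ and an isomorphism of derived sequences.
\end{lemma}
\begin{proof}
If $G(\zeta)=x$ then $H=(G-x)/(w-\zeta)$ is a section, and $x=G(\zeta')-(\zeta'-\zeta)H(\zeta')$. Since $\|H\|\leq(\|G\|+\sup_w\|x\|_w)/(1-|\zeta|)$, the function $\zeta\mapsto\|x\|_\zeta$ is continuous on $\D$. By Cauchy's formula $\|x\|_\Sigma\leq C\|x\|_\zeta$ for $|\zeta|\leq r$. So $(X'_w)$ is a family. For every section $G$ of $(X_w)$,
\begin{equation}\label{dilate}
\sup_{w\in\T}\big(\|G(rw)\|_{rw}+\|G'(rw)\|_\Sigma\big)\leq C\|G\|.
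\end{equation}
In particular $\|x\|_{X'_z}\leq C\|x\|_{rz}$.

For the converse let $g$ be a $\Delta$-valued polynomial, $\zeta_0=rz$ and $\e>0$. For $|\zeta|=r$ choose sections $G_\zeta$ with $G_\zeta(\zeta)=g(\zeta)$ and $\|G_\zeta\|\leq\|g(\zeta)\|_\zeta+\e$. By compactness we can obtain all of them by adding constants to finitely many sections, with piecewise continuous dependence on $\zeta$. Then
$$
F(w)=g(\zeta_0)+\frac{w-\zeta_0}{2\pi i}\int_{|\zeta|=r}\frac{G_\zeta(w)-g(\zeta)}{(w-\zeta)(\zeta-\zeta_0)}\,d\zeta
$$
is a section with $F(\zeta_0)=g(\zeta_0)$. For $w\in\T$ the two terms containing $g$ cancel, by Cauchy's formula. Hence $\|F\|\leq C\int(\|g(rw)\|_{rw}+\e)\,d\mu$. Polynomials are dense among sections, so $\|x\|_{rz}\leq C\|x\|_{X'_z}$.

Thus $X'_z=X_{rz}$, which gives admissibility. Lemma \ref{jets} gives the higher orders. Tameness follows from \eqref{dilate}, on replacing $G(r\,\cdot)$ by a Taylor polynomial and correcting its value at $z$ by a small constant.
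\end{proof}

\subsection{Two facts about operators}
The first is the Gelfand--Hille theorem \cite{hille,zem}, in the case we need.

\begin{theorem}\label{GH}
If $U$ is an invertible operator on a Banach space with spectrum $\{1\}$ and $\|U^n\|\leq C(1+|n|)$ for $n\in\mathbb Z$, then $(U-I)^2=0$.
\end{theorem}

The second is a standard almost orthogonality argument.

\begin{lemma}\label{hump}
Let $A_k$ be uniformly bounded finite rank operators between two Hilbert spaces, with $A_kf\to0$ for every $f$. There is a subsequence such that $\sum_n\|A_{k_n}f\|^2\leq C\|f\|^2$ for every $f$.
\end{lemma}
\begin{proof}
For fixed $l$ we have $\|A_kA_l^*\|\to0$, because $A_l^*$ has finite rank. Choose the subsequence so that $\sum_{n\neq m}\|A_{k_n}A_{k_m}^*\|\leq1$. Then $\|\sum A_{k_n}^*y_n\|^2\leq(1+\sup\|A_k\|^2)\sum\|y_n\|^2$, and the claim follows by duality.
\end{proof}

\section{A family of three Hilbert spaces}

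From now on we fix three distinct points $a_1,a_2,a_3\in\T$. They divide $\T$ into open arcs $I_1,I_2,I_3$, and $j(w)$ is the index of the arc containing $w$. A \emph{triple} is a family whose spaces are constant on each arc. The three endpoints may be assigned to any of the arcs.

\subsection{Analytic functions normed on arcs}
Let $\rho(\zeta)=\prod_k(\zeta-a_k)$. Let $\DD$ be the Hilbert space of functions $g$ in the disc algebra that have $g'\in H^2$ and vanish at $a_1,a_2,a_3$, with norm $\|g'\|_2$. The space $\PP=\rho\,\C[\zeta]$ is dense in $\DD$. Each $|g|_j=\|g'\|_{L_2(I_j)}$ is a norm on $\DD$. Since $g$ vanishes at both ends of $I_j$, the Cauchy--Schwarz and Hardy inequalities give
\begin{equation}\label{hardy}
\sup_{I_j}|g|+\|g/\rho\|_{L_2(I_j)}\leq C|g|_j.
\end{equation}

We regard $F\in H^2\otimes\DD$ as a function $F(w,\zeta)$. With $\Gamma=\bigcup_jI_j\times I_j$, put
$$
\|F\|^2=\int_\T|F(w,\cdot)|_{j(w)}^2\,d\mu(w)=\int_\Gamma|\partial_\zeta F|^2\,d\mu\,d\mu.
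$$
We identify $F$ with $\partial_\zeta F\in L_2(\Gamma)$, and let $\M$ be the closure of $H^2\otimes\PP$. It contains $H^2\otimes\DD$, and multiplication by $w$ is an isometry on it. By \eqref{hardy} the diagonal map $\delta F(w)=F(w,w)$ extends to a bounded operator $\delta:\M\to H^2$.

Let $k_z(w)=\sqrt{1-|z|^2}/(1-\bar zw)$. If $\mathcal E\subset\M$ is closed and $w\mathcal E\subset\mathcal E$, the Wold decomposition shows that
\begin{equation}\label{wold}
k_z:\mathcal E\ominus w\mathcal E\longrightarrow\mathcal E\ominus(w-z)\mathcal E\quad\text{is a surjective isometry.}
\end{equation}

\begin{prop}\label{rigid}
For every $z\in\D$ we have $(w-z)\M=\{F\in\M:\delta F(z)=0\}$.
\end{prop}
\begin{proof}
The left side is closed and contained in the right side, which is a hyperplane. By \eqref{wold} it suffices to show that the nonzero space $\mathcal B=\M/w\M$ has dimension one. The class $[F]$ of $F\in H^2\otimes\DD$ depends only on $F(0,\cdot)$. So the classes $[g]$, $g\in\PP$, are dense in $\mathcal B$.

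Let $\RR$ be the algebra of all $m\in H^\infty$ with $\rho m'\in H^\infty$, normed by $\|m\|_\infty+\|\rho m'\|_\infty$. If $m\in\RR$ vanishes at $\eta\in\D$, then $m/(\zeta-\eta)\in\RR$. By \eqref{hardy}, multiplication by $m(\zeta)$ preserves $\DD$ and is bounded on $\M$. It induces an operator $T_m$ on $\mathcal B$, and $m\mapsto T_m$ is a bounded unital homomorphism. Put $S=T_\zeta$. We will prove that $S=0$. Then $[\zeta^k\rho]=0$ for $k\geq1$, and $[\rho]$ spans $\mathcal B$.

Let $\omega_j$ be the harmonic measure of $I_j$, and let $\phi_j$ be analytic with $\re\phi_j=\omega_j-\omega_j(0)$ and $\phi_j(0)=0$. If $a,a'$ are the ends of $I_j$, then $\phi_j'$ is a nonzero multiple of $1/((\zeta-a)(\zeta-a'))$. Hence $e^{t\phi_j}\in\RR$ for real $t$; call the corresponding operator $U_{j,t}$. Multiplication by $h(w)$, $h\in H^\infty$, induces the scalar $h(0)$ on $\mathcal B$. So $U_{j,t}$ is also induced by multiplication by $e^{t(\phi_j(\zeta)-\phi_j(w))}$. This function has modulus one on $\Gamma$, and \eqref{hardy} gives
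\begin{equation}\label{growth}
\|U_{j,t}\|\leq C(1+|t|)\qquad(t\in\mathbb R).
\end{equation}

\noindent\textsc{Step 1.} \emph{The spectrum of $S$ is $\{0\}$.}
\smallskip

If $|\eta|>1$ then $1/(\zeta-\eta)\in\RR$, so $S-\eta$ is invertible.

Let $0<|\eta|<1$. A level curve of $\omega_1$ and a level curve of $\omega_2$ lie on distinct circles or lines through the common end of $I_1$ and $I_2$. So they meet at most once in $\D$, and the numbers $\re\phi_j(\eta)$ are not all zero. Their sum is zero, so $\re\phi_j(\eta)>0$ for some $j$. The function $m=1-e^{-t\phi_j(\eta)}e^{t\phi_j}$ vanishes at $\eta$. By \eqref{growth}, $T_m$ is invertible for large $t$. Since $T_m$ is the product of $S-\eta$ and a commuting operator, $S-\eta$ is invertible.

Let $|\eta|=1$. Choose $j$ with $\eta\notin\overline{I_j}$, so that $\re\phi_j\leq-\omega_j(0)/2$ near $\eta$. Put $b=(1+\bar\eta\zeta)/2$, which peaks at $\eta$. For large $k$ the function $v=b^ke^{\phi_j}$ has $\theta=\|v\|_\infty<1$. Then $\|v^n\|_\RR\leq Cn\theta^n$, and
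$$
\|T_b^{kn}\|=\|T_{v^n}U_{j,-n}\|\leq Cn^2\theta^n\qquad(n\geq1).
$$
So $T_b$ has spectral radius less than one, and $I-T_b=-\bar\eta(S-\eta)/2$ is invertible.
\smallskip

\noindent\textsc{Step 2.} \emph{$S=0$.}
\smallskip

Let $U=U_{1,1}$ and write $e^{\phi_1}-1=\zeta m$, with $m\in\RR$ and $m(0)=\phi_1'(0)\neq0$. By Step 1, $U-I=ST_m$ is quasinilpotent. By \eqref{growth} and Theorem \ref{GH}, $U^n=I+n(U-I)$.

For $g\in\PP$, the vector $U^n[g]/n$ is the class of $F_n=n^{-1}e^{n(\phi_1(\zeta)-\phi_1(w))}g(\zeta)$. On $\Gamma$,
$$
\partial_\zeta F_n=e^{in(\im\phi_1(\zeta)-\im\phi_1(w))}\big(\phi_1'g+g'/n\big)(\zeta).
$$
The function $\phi_1'g$ is bounded, and $\im\phi_1$ is smooth with nonvanishing derivative along each open arc. By the Riemann--Lebesgue lemma, $F_n\to0$ weakly. Hence $(U-I)[g]=0$, and so $ST_m=0$. Finally $T_m-m(0)I$ is the product of $S$ and a commuting operator, so $T_m$ is invertible. Therefore $S=0$.
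\end{proof}

\subsection{A containing space}
The completions of $\PP$ for the norms $|\cdot|_j$ are not compatible, since a polynomial can approximate different functions on different arcs. We enlarge them by recording a sequence of finite dimensional approximations of each vector.

Given a finite dimensional subspace $\PP_n\subset\PP$, we use the following orthogonal projections:
\begin{itemize}
\item $Q_n$, from $\DD$ onto $\PP_n$;
\item $P_{n,j}$, from the completion of $(\PP,|\cdot|_j)$ onto $\PP_n$;
\item $\Pi_{n,z}$, from $L_2(\Gamma)$ onto $\M_n\ominus(w-z)\M_n$, where $\M_n=H^2\otimes\PP_n$.
\end{itemize}
For $p\in\PP_n$ put $\nu_{n,z}(p)=\min\{\|G\|:G\in\M_n,\ G(z,\cdot)=p\}$. Then
\begin{equation}\label{nu}
\nu_{n,z}(G(z,\cdot))=\|\Pi_{n,z}G\|\quad(G\in\M_n),\qquad |p(z)|\leq C\nu_{n,z}(p),
\end{equation}
with $C$ independent of $n$, because $\delta$ is bounded.

\begin{lemma}\label{choice}
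There is an increasing sequence $(\PP_n)$ of finite dimensional spaces with union $\PP$ such that:
\begin{enumerate}
\item $\sum_n|Q_ng-P_{n,j}g|_j^2\leq C\|g\|_\DD^2$ for $g\in\DD$ and $j=1,2,3$.
\item For each $z\in\D$, $\sum_n\|\Pi_{n,z}F\|^2\leq C\|F\|^2$ whenever $F\in\M$ and $\delta F(z)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Begin with the polynomials in $\PP$ of degree at most $n$. The operators $Q_n-P_{n,j}$ have finite rank and tend to zero strongly. On $\M$ we have $\Pi_{n,0}=R_n-wR_nw^*$, where $R_n$ is the projection onto $\M_n$. So $\Pi_{n,0}\to I-ww^*$ strongly, and the finite rank operators $\Pi_{n,0}$ tend to zero strongly on $w\M$. Four applications of Lemma \ref{hump} give a subsequence satisfying (1), and the inequality in (2) for $z=0$ and $F\in w\M$.

Now let $\delta F(z)=0$, and let $k_z^*$ be the adjoint of multiplication by $k_z$ on $\M$. By Proposition \ref{rigid} and \eqref{wold}, $F$ is orthogonal to $k_z(\M\ominus w\M)$. This means that $k_z^*F\in w\M$. By \eqref{wold} for $\M_n$, $\|\Pi_{n,z}F\|=\|\Pi_{n,0}k_z^*F\|$. This proves (2).
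\end{proof}

Fix such a sequence. Let $\Delta_K$ be the space of eventually constant sequences $s=(s_n)_{n\geq1}$ with $s_n\in\PP_n$, and write $s_\infty$ for the final value. Let $K^j$ be the completion of $\Delta_K$ for the Hilbertian norm
$$
\|s\|_{K^j}^2=|s_\infty|_j^2+\sum_n|s_n-P_{n,j}s_\infty|_j^2.
$$
The map $Jg=(Q_ng)_n$ takes $\PP$ into $\Delta_K$. It satisfies $(Jg)_\infty=g$ and, by Lemma \ref{choice}(1),
\begin{equation}\label{J}
\|Jg\|_{K^j}\leq C\|g\|_\DD.
\end{equation}

Since $|s_n|_j\leq2\|s\|_{K^j}$, we can choose weights $c_n>0$ so small that $\sum c_n\|s_n\|_\DD^2\leq\|s\|_{K^j}^2$ for all $j$. Let $\Sigma_K$ be the corresponding weighted $\ell_2$-sum of the $\PP_n$. The map $K^j\to\Sigma_K$ is injective. Indeed, suppose that a Cauchy sequence $(s^{(i)})$ in $K^j$ tends to zero in $\Sigma_K$, and let $g$ be the limit of $s^{(i)}_\infty$ for $|\cdot|_j$. Then $(s^{(i)}_n-P_{n,j}s^{(i)}_\infty)_n$ converges to $(-P_{n,j}g)_n$ in the $\ell_2$-sum. Since $P_{n,j}g\to g$, this forces $g=0$, and so $s^{(i)}\to0$ in $K^j$.

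Thus $(K^1,K^2,K^3)$ is a triple. Its section norm is Hilbertian, so all the spaces $d^nK_z$ are Hilbert spaces. A section $S$ has components $S_n\in\M_n$ and $S_\infty\in\M$, and
$$
\|S\|^2=\|S_\infty\|^2+\sum_n\|S_n-P_nS_\infty\|^2.
$$
Here $P_n$ is the orthogonal projection of $L_2(\Gamma)$ onto $L_2(\T)\otimes\PP_n$, which acts as $P_{n,j}$ when $w\in I_j$. The next result says that a vector whose final value vanishes at $z$ has almost extremal sections with negligible last component.

\begin{prop}\label{gadget}
The triple $(K^1,K^2,K^3)$ is admissible. For each $z\in\D$ there is $C$ with the following property. If $s\in\Delta_K$, $s_\infty(z)=0$ and $\e>0$, then there is a section $S$ such that
$$
S(z)=s,\qquad\|S\|\leq C\|s\|_{K_z}+\e,\qquad\|S_\infty\|\leq\e.
$$
\end{prop}
\begin{proof}
Write $\nu_n=\nu_{n,z}$ and $\nu(s)=(\sum_n\nu_n(s_n)^2)^{1/2}$. Suppose that $g=s_\infty$ vanishes at $z$, and let $S$ be any section with $S(z)=s$. Since $\Pi_{n,z}P_n=\Pi_{n,z}$, \eqref{nu} gives
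$$
\nu_n(s_n)=\|\Pi_{n,z}S_n\|\leq\|S_n-P_nS_\infty\|+\|\Pi_{n,z}S_\infty\|.
$$
Also $\delta S_\infty(z)=g(z)=0$. By Lemma \ref{choice}(2), $\nu(s)\leq C\|S\|$. Hence $\nu(s)\leq C\|s\|_{K_z}$.

In particular, the eventually defined sequence $\nu_n(g)$ is square summable. It is nonincreasing, so $N\nu_N(g)^2\to0$. Choose $N$ such that $s_n=g$ for $n\geq N$ and $2N\nu_N(g)^2\leq\e^2$. For $n\leq N$ let $S_n\in\M_n$ attain $\nu_n(s_n)$, and put $S_n=S_N$ for $n>N$. This defines a section $S$ with $S(z)=s$ and $\|S_\infty\|=\nu_N(g)\leq\e$. Moreover
$$
\|S\|^2\leq\nu_N(g)^2+\sum_{n<N}\big(\nu_n(s_n)+\nu_N(g)\big)^2\leq2\nu(s)^2+\e^2.
$$
This proves the second assertion. It also shows that $\|s\|_{K_z}$ is equivalent to $\nu(s)$ when $s_\infty(z)=0$.

The functional $s\mapsto s_\infty(z)$ is bounded on $K_z$, because $\delta$ is bounded. With $u=J\rho/\rho(z)$, it follows that $\|s\|_{K_z}$ is equivalent on $\Delta_K$ to
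$$
|s_\infty(z)|+\nu\big(s-s_\infty(z)u\big).
$$
Let $(s^{(i)})$ be Cauchy in $K_z$ and tend to zero in $\Sigma_K$, and let $\alpha=\lim s^{(i)}_\infty(z)$. Then $s^{(i)}-s^{(i)}_\infty(z)u$ converges for $\nu$, and its coordinatewise limit is $-\alpha u$. But $u_n(z)=1$ for large $n$, so $\nu(u)=\infty$ by \eqref{nu}. Therefore $\alpha=0$ and $s^{(i)}\to0$ in $K_z$.
\end{proof}

\section{Three spaces generate every analytic family}

Let $(X_w)$ be a tame admissible family. We may assume that $\Delta$ is dense in $\Sigma$. The Markushevich construction \cite[Section 1.f]{lt} gives a biorthogonal system $(e_m,e_m^*)$ such that the $e_m$ span $\Delta$ and the $e_m^*\in\Sigma^*$ separate the points of $\Sigma$. Rescale it so that $\sum\|e_m^*\|^2\leq1$. Using these coordinates we may assume that $\Delta=c_{00}$ and $\Sigma=\ell_2$, over a countable index set. The family is still tame and admissible.

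Let $\Delta_E=\Delta_K\otimes c_{00}$ be the space of finitely supported sequences $\mathbf s=(s^m)_m$ in $\Delta_K$. Each $\mathbf s$ determines a $c_{00}$-valued polynomial $f_{\mathbf s}(\zeta)=\sum_ms^m_\infty(\zeta)e_m$. Let $E^j$ be the completion of $\Delta_E$ for the norm
\begin{equation}\label{E}
\|\mathbf s\|_{E^j}=\sup_{\zeta\in I_j}\|f_{\mathbf s}(\zeta)\|_\zeta+\Big(\sum_m\|s^m\|_{K^j}^2\Big)^{1/2}.
\end{equation}

The natural map $E^j\to\Sigma_E=\ell_2(\Sigma_K)$ is injective. Indeed, a Cauchy sequence in $E^j$ that tends to zero in $\Sigma_E$ tends to zero in $\ell_2(K^j)$. By \eqref{hardy} the associated polynomials tend to zero in $\ell_2$ at each $\zeta\in I_j$. They are Cauchy in $X_\zeta\subset\ell_2$ uniformly in $\zeta\in I_j$, so the first term of \eqref{E} tends to zero as well. Thus $(E^1,E^2,E^3)$ is a triple.

For a section $\mathbf S=(S^m)$ of this triple put
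$$
D\mathbf S(w)=f_{\mathbf S(w)}(w)=\sum_m\delta S^m_\infty(w)\,e_m.
$$
This is a section of $(X_w)$, and $\|D\mathbf S\|\leq\|\mathbf S\|$ by \eqref{E}.

\begin{prop}\label{norm}
For each $z\in\D$, the norm of $E_z$ is equivalent on $\Delta_E$ to
$$
\|f_{\mathbf s}(z)\|_{X_z}+\Big(\sum_m\|s^m\|_{K_z}^2\Big)^{1/2}.
$$
\end{prop}
\begin{proof}
If $\mathbf S(z)=\mathbf s$, then the sections $D\mathbf S$ and $S^m$ show that each of the two terms is at most $\|\mathbf S\|$.

For the converse let $x=f_{\mathbf s}(z)$. Choose a polynomial $f=\sum f_me_m$ with $f(z)=x$ as in the definition of tameness, and put $t^m=J(\rho f_m)/\rho(z)$. Then $f_{\mathbf t}=\rho f/\rho(z)$. By \eqref{J} and the bounds on $f$ and $f'$,
$$
\max_j\|\mathbf t\|_{E^j}\leq C\|x\|_{X_z}.
$$
The constant section $\mathbf t$ therefore bounds both $\|\mathbf t\|_{E_z}$ and $(\sum\|t^m\|_{K_z}^2)^{1/2}$ by $C\|x\|_{X_z}$. Replacing $\mathbf s$ by $\mathbf s-\mathbf t$, we may assume that $s^m_\infty(z)=0$ for all $m$.

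Let $A$ be the finite support of $\mathbf s$. For $m\in A$ choose $S^m$ by Proposition \ref{gadget}, and let $S^m=0$ otherwise. By \eqref{hardy},
$$
\sup_{\zeta\in I_{j(w)}}\|f_{\mathbf S(w)}(\zeta)\|_\zeta\leq C\sum_{m\in A}\Big(\sup_{\zeta\in\T}\|e_m\|_\zeta\Big)\,|S^m_\infty(w,\cdot)|_{j(w)}.
$$
The $L_2$ norm in $w$ of the right side is at most a constant depending on $A$ times $\e$. Letting $\e\to0$ gives $\|\mathbf s\|_{E_z}\leq C(\sum\|s^m\|_{K_z}^2)^{1/2}$.
\end{proof}

\begin{theorem}\label{universal}
For every tame admissible family $(X_w)$ and any three arcs partitioning $\T$, there is an admissible triple $(E^1,E^2,E^3)$ on those arcs such that
$$
d^nE_z\simeq d^nX_z\oplus\ell_2\qquad(z\in\D,\ n\geq0).
$$
The derived sequence of $E_z$ is isomorphic to the direct sum of the derived sequence of $X_z$ and an exact sequence of Hilbert spaces. Thus the derivation of $E_z\simeq X_z\oplus\ell_2$ is equivalent to $\Omega_z\oplus0$.
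\end{theorem}
\begin{proof}
We use the triple \eqref{E}. Let a Cauchy sequence in $E_z$ tend to zero in $\Sigma_E$. By Proposition \ref{norm} and the admissibility of $K$, it tends to zero in $\ell_2(K_z)$. The vectors $f_{\mathbf s}(z)$ then tend to zero coordinatewise and are Cauchy in $X_z$. So they tend to zero in $X_z$, because $(X_w)$ is admissible. Hence the triple is admissible.

Fix $z$ and $n$, and let $A_n=H^2/(w-z)^{n+1}H^2$, which is the finite dimensional algebra $\C[w]/(w-z)^{n+1}$. The classes of sections modulo $(w-z)^{n+1}$ are the elements $\mathbf a=(a^m)$ of $A_n\otimes\Delta_E$. Apply Lemma \ref{jets} to the map $\mathbf S\mapsto(D\mathbf S,(S^m)_m)$, where the second component carries the $\ell_2$-sum of the section norms of $K$. Its hypothesis is Proposition \ref{norm}. We find that the norm of $d^nE_z$ is equivalent to
\begin{equation}\label{jetnorm}
\|D\mathbf a\|_{d^nX_z}+\Big(\sum_m\|a^m\|_{d^nK_z}^2\Big)^{1/2}.
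\end{equation}

The map $S\mapsto\delta S_\infty$ induces a bounded $A_n$-linear map $\delta_n:d^nK_z\to A_n$, and $D$ acts as $\delta_n$ on each coordinate. The class of $\rho(w)$ is invertible in $A_n$, and $\delta_n(J\rho)=\rho(w)$. So $\sigma_n(c)=c\,\rho(w)^{-1}J\rho$ is an $A_n$-linear right inverse of $\delta_n$. Since $\|\cdot\|_{\ell_2}\leq\|\cdot\|_w$ on $\T$,
$$
\sum_m\|\sigma_n\delta_na^m\|_{d^nK_z}^2\leq C\sum_m\|\delta_na^m\|_{A_n}^2\leq C\|D\mathbf a\|_{d^nX_z}^2.
$$
Together with \eqref{jetnorm}, this shows that
$$
\mathbf a\longmapsto\big(D\mathbf a,\ (a^m-\sigma_n\delta_na^m)_m\big)
$$
is an isomorphic embedding into $d^nX_z\oplus\ell_2(\ker\delta_n)$. Its range is dense, so it extends to an isomorphism on $d^nE_z$. The space $\ell_2(\ker\delta_n)$ is a separable infinite dimensional Hilbert space. These isomorphisms commute with truncation and with multiplication by $w-z$. The cases $n=0$ and $n=1$ therefore give the assertion about derived sequences.
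\end{proof}

Lemma \ref{restrict} removes the hypothesis of tameness.

\begin{corollary}\label{smaller}
Let $(X_w)$ be any admissible family and $0<r<1$. There is an admissible triple with $d^nE_z\simeq d^nX_{rz}\oplus\ell_2$ for all $z\in\D$ and $n\geq0$. The derived sequence of $E_z$ is isomorphic to the direct sum of that of $X_{rz}$ and an exact sequence of Hilbert spaces.
\end{corollary}

\section{Twisted sums as derived spaces}\label{sect:twisted}

\subsection{The family associated to a filtration}
Let $Z\neq0$ be a separable Banach space with closed subspaces $Z_0\subset Z_1\subset\dots\subset Z_n=Z$. Put $Z_k=0$ for $k<0$ and $Z_k=Z$ for $k>n$.

\begin{lemma}\label{graded}
There is a biorthogonal system $(e_m,e_m^*)$ in $Z$, with degrees $d(m)\in\{0,\dots,n\}$ and $\sum\|e_m^*\|^2\leq1$, such that for each $k$:
\begin{enumerate}
\item $\Delta_k=\operatorname{span}\{e_m:d(m)\leq k\}$ is dense in $Z_k$;
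\item the functionals $e_m^*$ of degree $k$ separate the points of $Z_k/Z_{k-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$. The case $n=0$ is the existence of a Markushevich basis. Let $(y_i,y_i^*)$ be such a system for $Z_{n-1}$, and let $(x_l,x_l^*)$ be a Markushevich basis of $Z/Z_{n-1}$, both indexed by initial segments of $\mathbb N$. Let $q$ be the quotient map. Choose liftings $\tilde x_l\in Z$ and extensions $\tilde y_i^*\in Z^*$, and put $c_{il}=\tilde y_i^*(\tilde x_l)$. Define
$$
z_l=\tilde x_l-\sum_{i\leq l}c_{il}y_i,\qquad z_i^*=\tilde y_i^*-\sum_{l<i}c_{il}\,x_l^*q.
$$
Then $z_i^*(z_l)=0$. The pairs $(y_i,z_i^*)$, with their previous degrees, and $(z_l,x_l^*q)$, with degree $n$, have the required properties after rescaling.
\end{proof}

\begin{prop}\label{rees}
There is a tame admissible family such that $X_z\simeq Z$ with trivial derivation for $z\neq0$, and
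\begin{equation}\label{reesformula}
d^NX_0\simeq\bigoplus_{k=0}^{n+N}Z_k/Z_{k-N-1}\qquad(N\geq0).
\end{equation}
Under these isomorphisms, multiplication by $w$ shifts the index $k$ by one, and truncation is given by the quotient maps.
\end{prop}
\begin{proof}
Let $\Delta=\Delta_n$, and define $L_w:\Delta\to\Delta$ by $L_we_m=w^{d(m)}e_m$. For $w\in\T$ let $X_w$ be the completion of $\Delta$ for $\|x\|_w=\|L_wx\|_Z$. The coordinate functionals embed these spaces contractively in $\Sigma=\ell_2$, so we have a family.

The substitution $h(w)=L_wg(w)$ identifies the sections $g$ with the functions $h\in H^2\otimes\Delta$ whose Taylor coefficients satisfy $\hat h(k)\in\Delta_k$ for all $k$. Moreover $\|g\|=\|h\|_{L_2(Z)}$.

Let $z\neq0$. If $g(z)=x$ then $\|L_zx\|_Z=\|h(z)\|_Z\leq C\|g\|$. Conversely, $h(w)=(w/z)^nL_zx$ corresponds to a polynomial section $g$ of degree at most $n$ with $g(z)=x$ and $\sup_w\|g(w)\|_w\leq C\|L_zx\|_Z$. Thus $L_z$ extends to an isomorphism $X_z\to Z$. This section depends linearly on $x$, so the derivation is trivial.

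At the origin, $g\in w^{N+1}\G$ if and only if $\hat h(k)\in\Delta_{k-N-1}$ for all $k$. So the classes of $\hat h(0),\dots,\hat h(n+N)$ identify $\G/w^{N+1}\G$ with $\bigoplus_{k=0}^{n+N}\Delta_k/\Delta_{k-N-1}$. We have $\|\hat h(k)\|_Z\leq\|g\|$ always, and $\sup_w\|g(w)\|_w\leq\sum\|\hat h(k)\|_Z$ when $h$ is a polynomial. With Lemma \ref{graded}(1) this proves \eqref{reesformula}, and the description of the two maps is immediate. For $N=0$ it also provides almost extremal polynomial sections of degree at most $n$.

For polynomials of degree at most $n$, $\sup_\T\|g'\|_\Sigma\leq C\sup_\T\|g\|_\Sigma$. Hence the family is tame. By Lemma \ref{graded}(2), the coordinates separate the points of $Z$ and of $\bigoplus_kZ_k/Z_{k-1}$. Hence it is admissible.
\end{proof}

\subsection{Existence theorems}

\begin{theorem}\label{twisted}
Let $0\to Y\to Z\to W\to0$ be an exact sequence of separable Banach spaces, with quasilinear map $\Omega:W\to Y$. On any three arcs partitioning $\T$ there is an admissible triple such that:
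\begin{enumerate}
\item $E_0\simeq Y\oplus W\oplus\ell_2$ and $dE_0\simeq Z\oplus Y\oplus W\oplus\ell_2$.
\item The derived sequence of $E_0$ is isomorphic to the direct sum of the given sequence and a trivial one. Its derivation is equivalent to $(y,x,h)\mapsto(\Omega x,0,0)$.
\item For $z\neq0$, $E_z\simeq Z\oplus\ell_2$ and the derivation is trivial.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition \ref{rees} with $n=1$ and $Z_0=Y$. Then $X_0\simeq Y\oplus W$ and $dX_0\simeq Y\oplus Z\oplus W$. The embedding in the derived sequence is $(y,x)\mapsto(0,y,x)$. The quotient map is $(y,v,x)\mapsto(y,qv)$, where $q:Z\to W$ is the given one. This is the direct sum of the given sequence and the trivial sequences $0\to W\to W\to0\to0$ and $0\to0\to Y\to Y\to0$. Now apply Theorem \ref{universal}.
\end{proof}

\begin{corollary}\label{hilbert}
For every separable twisted Hilbert space $Z$ there is an admissible triple with $E_0\simeq\ell_2$ and $dE_0\simeq Z\oplus\ell_2$. Consequently, a separable Banach space containing a complemented copy of $\ell_2$ is a twisted Hilbert space if and only if it is isomorphic to the derived space of an admissible triple at a point where the interpolated space is isomorphic to $\ell_2$.
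\end{corollary}
\begin{proof}
The first assertion is Theorem \ref{twisted}(1). If $Z$ contains $\ell_2$ complemented then $Z\simeq Z\oplus\ell_2$. The converse follows from \eqref{derived}.
\end{proof}

\begin{theorem}\label{iterated}
Let $Z$ be a separable Banach space with closed subspaces $Z_0\subset\dots\subset Z_n=Z$. There is an admissible triple such that
$$
E_0\simeq Z_0\oplus Z_1/Z_0\oplus\dots\oplus Z_n/Z_{n-1}\oplus\ell_2
$$
and $Z$ is isomorphic to a complemented subspace of $d^nE_0$. In particular, every separable iterated twisted sum of Hilbert spaces is complemented in a Rochberg space of a triple with $E_0\simeq\ell_2$.
\end{theorem}
\begin{proof}
Combine Theorem \ref{universal} with \eqref{reesformula} for $N=0$ and $N=n$. When $N=n$, the summand with $k=n$ is $Z$.
\end{proof}

\subsection{Stability fails for families of three Banach spaces}
For three K\"othe spaces on arcs, triviality of the derivation at one point implies triviality at all points \cite[Section 4.2]{ccfg}. For general triples, neither this nor its local version survives.

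\begin{corollary}\label{unstable}
On any three arcs there are admissible triples with each of the following properties.
\begin{enumerate}
\item The derivation is trivial exactly at the points $z\neq0$.
\item The derivation is trivial exactly at $z=0$.
\item $E_0\simeq\ell_2$, but $E_z$ fails to be a UMD space for every $z\neq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Theorem \ref{twisted} to a sequence that does not split. For (2), apply Corollary \ref{smaller} to the family $(\ell_{p(w)})$ with $1/p(w)=\re\,(w^2+2)^{-1}$, where $\Delta=c_{00}$ and $\Sigma=\ell_\infty$. By \cite[Section 4.3]{ccfg} it generates the spaces $\ell_{p(z)}$, with derivation zero at the origin and a nonzero multiple of the Kalton--Peck map elsewhere. For (3), apply Theorem \ref{twisted} to Kalton's twisted Hilbert space that is not UMD \cite[Appendix]{kalt}.
\end{proof}

\noindent\textbf{Why three.}
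The number of arcs was used only in Step 1 of Proposition \ref{rigid}, where harmonic measures have to distinguish the origin from every other point. With two arcs this is impossible, and Theorem \ref{universal} is false. The spaces generated by a pair are constant along the level curves of harmonic measure. So they cannot be Hilbertian at one point only, as the spaces in Proposition \ref{rees} are when $Z$ is a nontrivial twisted Hilbert space. Three is therefore the least number of spaces that generates all analytic families in the sense of this paper.

\begin{thebibliography}{99}

\bibitem{ccc} F. Cabello S\'anchez, J.M.F. Castillo, W.H.G. Corr\^ea, \emph{Higher order derivatives of analytic families of Banach spaces}, arXiv:1906.06677.

\bibitem{cck} F. Cabello S\'anchez, J.M.F. Castillo, N.J. Kalton, \emph{Complex interpolation and twisted twisted Hilbert spaces}, Pacific J. Math. 276 (2015) 287--307.

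\bibitem{cc} J.M.F. Castillo, W.H.G. Corr\^ea, \emph{A twisted Hilbert space not isomorphic to its dual}, arXiv:2603.22484.

\bibitem{ccfg} J.M.F. Castillo, W.H.G. Corr\^ea, V. Ferenczi, M. Gonz\'alez, \emph{On the stability of the differential process generated by complex interpolation}, arXiv:1712.09647.

\bibitem{ccrsw} R.R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher, G. Weiss, \emph{A theory of complex interpolation for families of Banach spaces}, Adv. Math. 43 (1982) 203--229.

\bibitem{correa} W.H.G. Corr\^ea, \emph{Type, cotype and twisted sums induced by complex interpolation}, J. Funct. Anal. 274 (2018) 797--825.

\bibitem{cj} M. Cwikel, S. Janson, \emph{Real and complex interpolation methods for finite and infinite families of Banach spaces}, Adv. Math. 66 (1987) 234--290.

\bibitem{hille} E. Hille, \emph{On the theory of characters of groups and semi-groups in normed vector rings}, Proc. Nat. Acad. Sci. U.S.A. 30 (1944) 58--60.

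\bibitem{kalt} N.J. Kalton, \emph{Differentials of complex interpolation processes for K\"othe function spaces}, Trans. Amer. Math. Soc. 333 (1992) 479--529.

\bibitem{ko} N.J. Kalton, M. Ostrovskii, \emph{Distances between Banach spaces}, Forum Math. 11 (1999) 17--48.

\bibitem{kp} N.J. Kalton, N.T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. 255 (1979) 1--30.

\bibitem{lt} J. Lindenstrauss, L. Tzafriri, \emph{Classical Banach spaces I. Sequence spaces}, Springer, 1977.

\bibitem{pisier} G. Pisier, \emph{Complex interpolation between Hilbert, Banach and operator spaces}, Mem. Amer. Math. Soc. 978, 2010.

\bibitem{qiu} Y. Qiu, \emph{On the effect of rearrangement on complex interpolation for families of Banach spaces}, Rev. Mat. Iberoam. 31 (2015) 439--460.

\bibitem{roch} R. Rochberg, \emph{Higher order estimates in complex interpolation theory}, Pacific J. Math. 174 (1996) 247--267.

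\bibitem{rw} R. Rochberg, G. Weiss, \emph{Derivatives of analytic families of Banach spaces}, Ann. of Math. 118 (1983) 315--347.

\bibitem{zem} J. Zem\'anek, \emph{On the Gelfand--Hille theorems}, Banach Center Publ. 30 (1994) 369--385.

\end{thebibliography}
\end{document}
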